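\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Slice Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}

\title{Concordance of 2-links in aspherical 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
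\maketitle

\begin{abstract}
We study smooth concordance of links of 2-spheres in 4-manifolds other than $S^4$.
Kervaire proved that every 2-knot in $S^4$ is slice, and Ionin, Ivanov, Kuzminskiy and Mikhailov recently proved the same for 2-links.
On the other hand, Miller and Stees found nullhomotopic 2-links in $S^2\times S^2$ which are not slice.
We prove that every 2-link in a closed oriented aspherical 4-manifold $X$ with virtually special fundamental group bounds disjoint 3-balls in $X\times[0,1]$.
This covers the 4-torus, products of aspherical surfaces, and closed arithmetic hyperbolic 4-manifolds.
The main algebraic step is a version of the strong parafree conjecture relative to $\pi_1(X)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{2-link} in a smooth 4-manifold $X$ is an ordered collection of disjoint, oriented, smoothly embedded 2-spheres.
It is \emph{slice} if its components bound disjoint smooth 3-balls in $X\times[0,1]$.
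Kervaire showed in 1965 that every 2-knot in $S^4$ is slice \cite{Ke}.
The corresponding question for links \cite[Problem 4.40]{K3} stayed open until Ionin, Ivanov, Kuzminskiy and Mikhailov answered it positively, by proving the strong parafree conjecture \cite{IIKM}.

In other 4-manifolds, the components of a slice link must be nullhomotopic.
This leaves the following question.

\begin{problem}
In which 4-manifolds $X$ is every 2-link with nullhomotopic components slice?
\end{problem}

Outside $S^4$, the following is known about this problem and the wider question of when homotopy implies concordance.
\begin{itemize}
\item If $X$ is simply connected, then homologous connected oriented surfaces of the same genus are concordant \cite{Su}.
\item In the presence of a dual sphere, concordance of homotopic spheres is governed by invariants of Freedman--Quinn and Stong \cite{FQ,Sto,KM}.
\item Miller and Stees used Milnor invariants to find infinitely many pairwise nonconcordant nullhomotopic 2-links in $S^2\times S^2$. They also found nonconcordant 2-knots in spun 3-manifolds \cite{MS}.
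\item Niu constructed a closed aspherical 4-manifold containing homotopic but nonconcordant surfaces of each positive genus \cite{Ni}.
\end{itemize}

When $X$ is aspherical, every sphere is nullhomotopic and no sphere has a dual, so none of the positive results applies.
To our knowledge, the Slice Problem has not been settled for any closed aspherical 4-manifold, even for knots in the 4-torus.
We settle it whenever $\pi_1(X)$ is \emph{virtually special}, by which we mean that a subgroup of finite index embeds in a right-angled Artin group.

\subsection{Overview of technique and results}

\begin{theorem}\label{thm:main}
Let $X$ be a closed oriented aspherical smooth 4-manifold with virtually special fundamental group.
Then every 2-link in $X$ is slice.
In particular, any two 2-links in $X$ with the same number of components are smoothly concordant.
\end{theorem}

Examples are listed in Section~\ref{subsec:ex}.
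Theorem~\ref{thm:main} contains the theorem for $S^4$: place a link in a ball in the 4-torus, and lift its slice balls to $\R^4\times[0,1]\subset B^5$.

Let $L\subset X$ have $m$ components.
Put $G=\pi_1(X)$, $\pi=\pi_1(X\setminus L)$ and $\Gamma=\ker(\pi\to G)$, and write $\gamma_k$ for the lower central series.
We will see that the quotients $\pi/\gamma_k\Gamma$ are those of the unlink, whose group is
\[B=G*F(x_1,\dots,x_m).\]
Thus $\pi/\gamma_\omega\Gamma$ satisfies the following definition, in which $C=\ker(B\to G)$ is the free group on the elements $gx_jg^{-1}$.

\begin{definition}\label{def:parafree}
Let $\Pi$ be a finitely generated group, and let $\Pi\to G$ be an epimorphism with kernel $P$.
We call $\Pi$ \emph{parafree of rank $m$ over $G$} if $\gamma_\omega P=1$ and there are isomorphisms $\Pi/\gamma_kP\cong B/\gamma_kC$ over $G$, for all $k\ge1$, which commute with the projections.
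\end{definition}

When $G$ is trivial, these are the finitely generated parafree groups, and \cite{IIKM} shows that they are finitely presented and have no homology above degree one.
When $G$ is infinite, $P$ is not finitely generated, so that result does not apply to it.
Moreover, the definition supplies a copy of $G$ only in the inverse limit of the quotients, whereas our construction of slice balls needs one in $\Pi$ itself.
The next theorem deals with both difficulties.

\begin{theorem}\label{thm:parafree}
Let $G$ be the fundamental group of a closed oriented aspherical manifold of dimension $n\ge3$, and suppose $G$ is virtually special.
Let $\Pi$ be parafree over $G$, and suppose $H_n(\Pi;\Q)\to H_n(G;\Q)$ is nonzero.
Then:
\begin{enumerate}[label=(\arabic*)]
\item $\Pi$ is finitely presented.
\item The epimorphism $\Pi\to G$ splits.
\item Its kernel $P$ satisfies $H_j(P;\Z)=0$ for all $j\ge2$.
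\end{enumerate}
\end{theorem}

To prove this, we let $\Pi$ act affinely on a vector space over its Linnell division ring.
A tree construction from \cite{IIKM}, which we combine with a theorem of Kielak, shows that $\Pi$ is 2-dimensional relative to its nonfree point stabilizers.
Using finite $p$-quotients, we show that these stabilizers embed in $G$.
One of them must carry a multiple of the fundamental class of $G$.
An Euler characteristic count then gives $H_2(P)=0$, which in turn forces this stabilizer to be all of $G$.

The slice balls come from a bordism argument in the tradition of \cite{Ke,CS,Coc}.
Since the s-cobordism theorem is unavailable for 5-dimensional cobordisms, we do not try to recognize an abstract 5-manifold as a product.
We instead arrange that the balls survive a sequence of surgeries which ends at $X\times[0,1]$.

\subsection{Notation}

Throughout, $X$ is a closed connected oriented aspherical smooth 4-manifold, and $L$, $\pi$, $\Gamma$, $B$ and $C$ are as above.
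We set $\gamma_1H=H$, $\gamma_{k+1}H=[H,\gamma_kH]$ and $\gamma_\omega H=\bigcap_k\gamma_kH$.
The stabilizer of a point $v$ in $H$ is $H_v$, and $I_H$ is the augmentation ideal of $\Q H$.
Homology has integer coefficients unless others are shown.

The components of $L$ are nullhomotopic, so their normal bundles are trivial.
Let $T$ be the trace of surgery on $L$, obtained by attaching $m$ 3-handles to $X\times[0,1]$.
It is a cobordism from $X$ to a closed 4-manifold $M$, with $\pi_1(M)=\pi$ and $\pi_1(T)=G$.
Dually, $T$ is obtained from $M$ by attaching 2-handles along meridians $\mu_1,\dots,\mu_m$ of $L$.
The cores of the 3-handles extend to a union $\cB\subset T\setminus M$ of disjoint 3-balls bounded by $L$.

\section{Division rings of RFRS groups}\label{sec:div}

This section collects the algebraic results that we cite, and states the tool proved in Section~\ref{sec:delta}.

A countable group $H$ is \emph{RFRS} \cite{Ag08} if it has a chain $H=H_0\ge H_1\ge\cdots$ of finite-index normal subgroups, with trivial intersection, such that $H_{i+1}$ contains the kernel of a homomorphism from $H_i$ to a torsion-free abelian group.
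Subgroups of RFRS groups are RFRS, and a nontrivial RFRS group has $H_1(-;\Q)\ne0$.
Hence RFRS groups are torsion-free and locally indicable.
Right-angled Artin groups are virtually RFRS \cite{Ag08} and residually $p$ for every prime $p$.
A virtually special group therefore has a finite-index normal subgroup which is both RFRS and residually $p$.
This is the only consequence of virtual specialness that we use.

For $H$ RFRS, the division closure $D_H$ of $\Q H$ in the algebra of affiliated operators is a division ring \cite{JLo}, called the \emph{Linnell division ring}.
It has the following properties.
In (D2)--(D4), $H$ is nontrivial and finitely generated.

\begin{enumerate}[label=(D\arabic*)]
\item (See \cite[Chapter 10]{Lu02} and \cite{Ki}.)
If $J\le H$, then $D_J\subset D_H$.
If $J$ has finite index, then $D_H=D_J\otimes_{\Q J}\Q H$.
If $H=K\rtimes\langle t\rangle$, then $D_H$ is the Ore division ring of fractions of the skew Laurent polynomial ring $D_K[t^{\pm1}]$.

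\item (L\"uck \cite{Lu94}.)
Let $H_i$ be a descending chain of finite-index normal subgroups with trivial intersection.
For a finitely presented $\Q H$-module $\cM$,
\[\dim_{D_H}(D_H\otimes_{\Q H}\cM)=\lim_{i\to\infty}\frac{\dim_\Q(\Q[H/H_i]\otimes_{\Q H}\cM)}{[H:H_i]}.\]

\item (Jaikin-Zapirain \cite{Ja}.)
The rank over $D_H$ of a matrix over $\Q H$ is at least its rank under any homomorphism from $\Q H$ to a division ring.

\item (Kielak \cite[Theorem 5.2]{Ki}, applied to a two-term complex.)
Let $A$ be a square matrix over $\Q H$ which is invertible over $D_H$.
There is a finite-index subgroup $U=K\rtimes\langle t\rangle$, with $\langle t\rangle\cong\Z$, such that $A$, regarded as a matrix over $\Q U$, is invertible over both Novikov rings $\Q K((t))$ and $\Q K((t^{-1}))$.
\end{enumerate}

We note two consequences.
First, apply (D3) to an idempotent matrix $e$ and to $1-e$.
This shows that a finitely generated projective $\Q H$-module has the same dimension over every division ring to which $\Q H$ maps.
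Second, every finitely generated module $\cM$ is a quotient of a finitely presented module $\cM'$ with $D_H\otimes\cM'\cong D_H\otimes\cM$, because finitely many relations span all the relations over $D_H$.
So for finitely generated $\cM$, the left side of (D2) is at least the upper limit of the ratios on the right.

Now put
\[V_H=D_H\otimes_{\Q H}I_H,\qquad d(h)=1\otimes(h-1).\]
Then $d(gh)=d(g)+g\,d(h)$, so $H$ acts on $V_H$ by $h\cdot v=d(h)+hv$.
\emph{Stabilizers always refer to this affine action.}
Each $h\ne1$ has exactly one fixed point, namely
\begin{equation}\label{eq:fix}
(1-h)^{-1}d(h).
\end{equation}
Stabilizers of this kind were studied by Peterson and Thom \cite{PT}.
The kernel of the multiplication map $V_H\to D_H$ is $H_1(H;D_H)$, and its dimension is $b_1^{(2)}(H)=\dim V_H-1$.

\begin{lemma}\label{lem:sub}
If $J\le H$ has finite index, then $V_J\to V_H$ is injective.
\end{lemma}

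\begin{proof}
By (D1), $V_H=D_J\otimes_{\Q J}I_H$.
As a $\Q J$-module, $I_H$ is the direct sum of $I_J$ and the free module on the elements $\sigma-1$, where $\sigma$ runs over representatives of the cosets $J\sigma\ne J$.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $H$ be a finitely generated RFRS group with $\cd_\Q H\ge3$. Put
\[\Theta=\{v\in V_H: H_v\text{ is not free}\},\qquad \Delta_\Z=\ker(\Z[\Theta]\to\Z),\qquad \Delta=\Q\otimes\Delta_\Z.\]
\begin{enumerate}[label=(\arabic*)]
\item There are a finite-index subgroup $U=K\rtimes\Z$ of $H$ and a $K$-tree with trivial edge stabilizers whose vertex set contains the $K$-set $\Theta$. All other vertices have free stabilizers. Also, $\Theta\ne\emptyset$.
\item The module $\Delta_\Z$ has projective dimension at most one over $\Z U$.
\item The set $\Theta$ has finitely many $H$-orbits. There is a resolution $0\to N_1\to N_0\to\Delta\to0$ by finitely generated projective $\Q H$-modules, and
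\[\dim(D_H\otimes N_0)-\dim(D_H\otimes N_1)=b_1^{(2)}(H).\]
\end{enumerate}
\end{proposition}

\section{Algebraic properties of 2-links in aspherical 4-manifolds}\label{sec:alg}

We first compute the lower central quotients of a 2-link group.
We then study the finite quotients and the point stabilizers of any group which is parafree over $G$.

\subsection{The $\pi_1(X)$-lower central quotients}

We apply Stallings' theorem in the universal cover, and then use that the successive lower central quotients are free modules over the ambient group.
Both steps have counterparts for essential knots in aspherical 3-manifolds in work of Stees \cite[Proposition 3.1 and Section 6.6]{Ste}.

Put $\mathfrak L_k=\gamma_kC/\gamma_{k+1}C$.
Then $\bigoplus_k\mathfrak L_k$ is the free Lie ring on the $G$-set $G\times\{1,\dots,m\}$ \cite{MKS}.

\begin{lemma}\label{lem:lie}
If $G$ is torsion-free, then each $\mathfrak L_k$ is a free $\Z G$-module.
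\end{lemma}

\begin{proof}
The group $\mathfrak L_k$ is a direct sum of free abelian groups, one for each multiset of $k$ generators.
The action of $G$ permutes these summands.
A multiset has finite, hence trivial, stabilizer.
\end{proof}

\begin{proposition}\label{prop:link}
For an $m$-component 2-link $L\subset X$, the meridians form a $\Z G$-basis of $H_1(\Gamma)$.
The group $\Pi=\pi/\gamma_\omega\Gamma$ is parafree of rank $m$ over $G$, and $H_4(\Pi)\to H_4(G)$ is onto.
\end{proposition}

\begin{proof}
Let $\widetilde L$ be the preimage of $L$ in the contractible cover $\widetilde X$.
It is a union of spheres indexed by $G\times\{1,\dots,m\}$, and its complement has fundamental group $\Gamma$.
The Thom isomorphism gives $H_j(\widetilde X\setminus\widetilde L)\cong H_{j-1}(\widetilde L)$ for $j\ge1$.
This proves the first claim and shows that $H_2(\Gamma)=0$.

By Stallings' theorem \cite{Sta}, a homomorphism which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms on all lower central quotients.
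So for \emph{any} choice of lifts $\tilde g\in\pi$ of the elements $g\in G$, the map $gx_jg^{-1}\mapsto\tilde g\mu_j\tilde g^{-1}$ induces isomorphisms $C/\gamma_kC\cong\Gamma/\gamma_k\Gamma$.
In particular, the graded Lie ring of $\Gamma$ is free on $H_1(\Gamma)$, and $\gamma_k\Gamma/\gamma_{k+1}\Gamma\cong\mathfrak L_k$ as $\Z G$-modules.

We now construct compatible sections $s_k\colon G\to\pi/\gamma_k\Gamma$, starting with the identity.
The obstruction to lifting $s_k$ lies in $H^2(G;\mathfrak L_k)$.
By Poincar\'e duality this group is $H_2(G;\mathfrak L_k)$, which vanishes by Lemma~\ref{lem:lie}.
The $s_k$ and the meridians define compatible maps $B/\gamma_kC\to\pi/\gamma_k\Gamma$ over $G$.
These are isomorphisms by the previous paragraph, applied to lifts $\tilde g$ of $s_k(g)$.

Finally, the cobordism $T$ shows that $[M]$ maps to $[X]$ in $H_4(G)$, and $\pi_1(M)\to G$ factors through $\Pi$.
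\end{proof}

\subsection{Finite quotients}

For the rest of this section, $G$ is nontrivial, RFRS and residually $p$, and $\Pi$ is parafree of rank $m$ over $G$, with kernel $P$.

Every finite $p$-quotient of $\Pi$ kills some $\gamma_kP$, and similarly for $B$ and $C$.
Hence $\Pi$ and $B$ have the same pro-$p$ completion $\mathcal G$.
If $\mathcal U\le\mathcal G$ is open, its preimages in $\Pi$ and in $B$ both have pro-$p$ completion $\mathcal U$ (see \cite[Chapter 3]{RZ}).

Let $\overline G$ be any finite quotient of $G$.
The group $\overline C=\ker(\overline G*F(x_1,\dots,x_m)\to\overline G)$ is free of finite rank; let $\mathcal C$ be its pro-$p$ completion.
The group $\mathcal C\rtimes\overline G$ is an inverse limit of finite quotients of $B$, each of which kills some $\gamma_kC$.
We therefore obtain a homomorphism
\[\rho_{\overline G}\colon\Pi\to\mathcal C\rtimes\overline G.\]
An element $1\ne a\in P$ is represented in some $C/\gamma_kC$ by a nontrivial word in finitely many generators $gx_jg^{-1}$.
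Suppose the elements $g$ which occur have distinct images in $\overline G$.
Then the word remains nontrivial in $\overline C/\gamma_k\overline C$, which is residually $p$.
So $\rho_{\overline G}(a)\ne1$.

\begin{lemma}\label{lem:residual}
The group $\Pi$ is residually $p$ and RFRS, and $b_1^{(2)}(\Pi)\ge m$.
\end{lemma}

\begin{proof}
For the first claim, let $\overline G$ range over the finite $p$-quotients of $G$.

For the second, take an RFRS chain $G_i$ for $G$, fix $i$, and let $\overline G=G/G_i$.
Form a chain in $\Pi$ from the preimages of $G_0,\dots,G_i$, followed by the preimages under $\rho_{\overline G}$ of the first $k$ terms of the Frattini series of $\mathcal C$.
Those terms are free pro-$p$ groups, so their abelianizations are torsion-free.
Thus we have a finite chain of finite-index normal subgroups in which each step satisfies the RFRS condition.
As $i$ and $k$ vary, the last terms have trivial intersection.
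Enumerate these chains and concatenate them, intersecting each with the last subgroup obtained so far.
The result is an RFRS chain for $\Pi$.

For the third, let $B'\le B$ have finite index $r$.
The corresponding cover of $K(G,1)\vee\bigvee^mS^1$ consists of some number $c$ of finite covers of $K(G,1)$, joined by $mr$ edges.
Each of the $c$ covers has positive first Betti number, so $b_1(B')\ge c+(mr-c+1)>mr$.
The first Betti number of a finitely generated group is determined by its pro-$p$ completion.
So if $\Pi'$ is the preimage of an open normal subgroup of $\mathcal G$ of index $r$, then
\[\dim_\Q(\Q[\Pi/\Pi']\otimes I_\Pi)=b_1(\Pi')+r-1\ge(m+1)r.\]
The form of (D2) for finitely generated modules gives $\dim V_\Pi\ge m+1$.
\end{proof}

\subsection{Point stabilizers}

The analogue of the next lemma for trivial $G$ is deduced in \cite[Section 2]{IIKM} from work of Jaikin-Zapirain and Morales.

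\begin{lemma}\label{lem:commute}
If $a,b\in P$ have a common fixed point in $V_\Pi$, then they commute.
\end{lemma}

\begin{proof}
Suppose not.
Choose a finite $p$-quotient $\overline G$ such that $\rho=\rho_{\overline G}$ does not kill $[a,b]$, and extend $\rho$ to $\mathcal G$.
The closed subgroup $\mathcal A\le\mathcal C$ generated by $\rho(a)$ and $\rho(b)$ is not procyclic.
So there are classes $\chi_1,\chi_2\in H^1(\mathcal A;\Fp)$ dual to these two generators.
Now $H^1(\mathcal A;\Fp)$ is the direct limit of the groups $H^1(\mathcal O;\Fp)$ over the open subgroups $\mathcal O\le\mathcal C$ containing $\mathcal A$.
Hence $\chi_1,\chi_2$ extend to one such $\mathcal O$.
Let $\mathcal U=\rho^{-1}(\mathcal O)\le\mathcal G$, and let $J\le\Pi$ and $B'\le B$ be its preimages.
Note that $a,b\in J$.

By the Kurosh theorem, $B'$ is the free product of a free group $F'$ and subgroups of conjugates of $G$.
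The latter factors have finite image in the torsion-free group $\mathcal C$, so $\chi_i\rho$ vanishes on them.
Define a derivation $\delta_i\colon B'\to\Z B'$ to be zero on these factors, and to send each basis element $f$ of $F'$ to an integer lifting $\chi_i\rho(f)$.
Its augmentation modulo $p$ is $\chi_i\rho$.

Let $Q$ be a finite quotient of $\mathcal U$.
Then $\delta_i$ defines a homomorphism from $B'$ to the pro-$p$ group $\Z_p[Q]\rtimes Q$, which extends to $\mathcal U$.
Restricting to $J$ gives a derivation $J\to\Z_p[Q]$ whose augmentation modulo $p$ is again $\chi_i\rho$.
The ring $\Z_p[Q]$ is local, so the $2\times2$ matrix of values of these two derivations on $a,b$ is invertible.
It follows that $a-1$ and $b-1$ generate a submodule of dimension $2|Q|$ in $\Q[Q]\otimes_{\Q J}I_J$.

Choose a finitely presented module $\cM'$ mapping onto $I_J$ with $D_J\otimes\cM'\cong V_J$, and lift $a-1$ and $b-1$ to it.
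The lifts also generate a submodule of dimension $2|Q|$ in $\Q[Q]\otimes\cM'$.
Since $J$ embeds in $\mathcal U$, we may apply (D2) to $\cM'$ and to its quotient by the two lifts.
We conclude that $d(a)$ and $d(b)$ are linearly independent in $V_J$.
But \eqref{eq:fix} and Lemma~\ref{lem:sub} give $(1-a)^{-1}d(a)=(1-b)^{-1}d(b)$ in $V_J$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stab}
Every noncyclic stabilizer $\Pi_v$, $v\in V_\Pi$, maps injectively to $G$.
\end{proposition}

\begin{proof}
Suppose $A=\Pi_v\cap P$ is nontrivial. By Lemma~\ref{lem:commute} it is abelian.
Each $1\ne a\in P$ has a nonzero leading term $\ell(a)$ in some $\mathfrak L_k$.
Commuting elements have commuting leading terms, and commuting elements of a free Lie ring are linearly dependent \cite[Chapter 5]{MKS}.
So all nontrivial elements of $A$ have the same degree $k$, and $\ell$ embeds $A$ in the free abelian group $\mathfrak L_k$ with rank one.
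Thus $A=\langle a\rangle$ is infinite cyclic.

An element of $\Pi_v$ normalizes $A$, so its image $g\in G$ satisfies $g\,\ell(a)=\pm\ell(a)$.
Since $\mathfrak L_k$ is a free $\Z G$-module and $G$ is torsion-free, $g=1$.
Hence $\Pi_v=A$ is cyclic.
\end{proof}

\section{Construction}\label{sec:construct}

In this section we construct slice balls from the three conclusions of Theorem~\ref{thm:parafree}.
Here $\pi_1(X)$ need not be virtually special.

\subsection{Moving surfaces off 3-balls}

\begin{lemma}\label{lem:move}
Let $\cB$ be a compact properly embedded 3-manifold in a 5-manifold $Z$, and let $\Lambda$ be a closed surface embedded in the interior of $Z$.
If $\Lambda$ is homotopic into $Z\setminus\cB$, then it is isotopic into $Z\setminus\cB$.
\end{lemma}

\begin{proof}
By general position, $\Lambda$ is homotopic to an embedding which misses $\cB$.
A generic homotopy from that embedding to $\Lambda$ is a sequence of isotopies and finitely many crossing changes.
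It suffices to show that a crossing change $\Lambda_-\leadsto\Lambda_+$ preserves the property of being isotopic off $\cB$.

In local coordinates $\R^2\times\R^2\times\R$, the two sheets of $\Lambda_-$ are $\R^2\times0\times\{0\}$ and $0\times\R^2\times\{1\}$.
They are joined by the arc $\alpha=0\times0\times[0,1]$.
The surface $\Lambda_+$ is obtained by pushing a small disk in the second sheet along $\alpha$, just past the first sheet.
Up to isotopy, this can be done in any neighborhood of $\alpha$.

Suppose an ambient isotopy moves $\Lambda_-$ off $\cB$.
Since $1+3<5$, a small perturbation of it moves $\Lambda_-\cup\alpha$ off $\cB$.
It then moves a surface isotopic to $\Lambda_+$ off $\cB$.
\end{proof}

\subsection{A slicing criterion}

The following is a counterpart of Cochran's slicing theorem for $S^4$ \cite{Coc}.

\begin{proposition}\label{prop:slice}
Let $L\subset X$ be a 2-link.
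Suppose $\pi\to G$ factors through an epimorphism onto a finitely presented group $\Pi$, and that $\Pi\to G$ splits.
Put $P=\ker(\Pi\to G)$.
If $H_1(\Gamma)\to H_1(P)$ is an isomorphism and $H_j(P)=0$ for $j\ge2$, then $L$ is slice.
\end{proposition}

\begin{proof}
\emph{Step 1: a bordism over $\Pi$.}
For a space $S$ with a map $q\colon S\to X$, let $\mathcal S_k(S)$ be the bordism group of closed oriented $k$-manifolds $N$ with a map $f\colon N\to S$ and a spin structure on $TN\oplus(qf)^*TX$.
Up to a shift in degree, this is the reduced spin bordism of the Thom space of $q^*TX$.
So there is a spectral sequence
\[H_i(S,S';\Omega_j^{\mathrm{spin}})\Longrightarrow\mathcal S_{i+j}(S,S').\]

Take $S=K(\Pi,1)$, with $q$ a fibration, and let $s\colon X\to S$ be a section.
The homology of the $G$-cover of the pair $(S,s(X))$ is the free $\Z G$-module $H_1(P)$, concentrated in degree one.
Hence $H_i(S,s(X))$ vanishes for $i\ne1$, with any coefficient group.
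Since $\Omega_3^{\mathrm{spin}}=0$, we get $\mathcal S_4(S,s(X))=0$.
Thus $s_*\colon\mathcal S_4(X)\to\mathcal S_4(S)$ is onto, and so its left inverse $q_*$ is injective.

Give $X$ the identity map and the canonical spin structure on $TX\oplus TX$.
Both extend over the 3-handles of the trace $T$, because $\pi_2(X)=0$ and $H^2(T,X;\Z/2)=0$.
The resulting map $M\to X$ lifts to $S$ by means of $\pi\to\Pi$.
The cobordism $T$ shows that $[M]$ and $s_*[X]$ have the same image under $q_*$.
So there is a bordism $W$ over $S$ from $M$ to $X$.

\emph{Step 2: a 5-manifold in which $L$ is slice.}
Put $Z=T\cup_MW$.
This is a cobordism from $X$ to $X$, and it contains the balls $\cB$ bounded by $L$.
The closed manifold $Z\cup_\partial-(X\times[0,1])$ defines a class in $\mathcal S_5(X)$.
Lift a representative of the negative of this class to $S$ using $s$, and add it to $W$.
The class is now zero.

The map $\pi\to\Pi$ is onto and $\Pi$ is finitely presented.
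So finitely many interior surgeries on 0- and 1-spheres, performed over $S$, make $W$ connected with $\pi_1(W)=\Pi$.
They do not change the class in $\mathcal S_5(X)$.
Now $Z$ is obtained from $W$ by attaching 2-handles along the meridians, which normally generate $P$.
Hence $\pi_1(Z)=G$.

\emph{Step 3: surgeries from $Z$ to the product.}
By Step 2 there is a 6-dimensional bordism $Y$ over $X$, relative to the boundary, from $Z$ to $X\times[0,1]$.
By interior surgeries, make $Y$ connected with $\pi_1(Y)=G$.
Then $\pi_2(Y)\cong\pi_3(X,Y)$ is finitely generated over $\Z G$, since $X$ and $Y$ are finite complexes.
Embedded 2-spheres in $Y$ have trivial normal bundles, since $w_2(Y)$ is pulled back from $X$.
Further surgeries therefore give $\pi_2(Y)=0$.

The pair $(Y,X\times[0,1])$ is now 2-connected.
By Wall's theorem \cite{Wa}, a cobordism of dimension at least $r+4$ which is $r$-connected relative to one end can be built from that end without handles of index at most $r$.
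Take $r=2$ and turn the decomposition over.
Then $Y$ is built from $Z$ with handles of index at most 3.
As $\pi_1(Z)\to\pi_1(Y)$ is an isomorphism, we may cancel the 0-handles and trade the remaining 1-handles for 3-handles.
Only 2- and 3-handles are left.

The attaching circles of the 2-handles are nullhomotopic in $Y$, hence in $Z$.
As $\dim Z=5$, we may isotope them into a ball in the interior of $W$.
Surgery on them gives $Z'=T\cup_MW'$, with $\pi_1(W')=\Pi$ and $\pi_1(Z')=G$.
Surgery on the framed attaching 2-spheres $\Lambda\subset Z'$ of the 3-handles then gives $X\times[0,1]$, by a diffeomorphism which is the identity on the boundary.

\emph{Step 4: the balls survive.}
Consider the exact sequence
\[H_2(W';\Z G)\to H_2(Z';\Z G)\to H_2(Z',W';\Z G)\to H_1(W';\Z G)=H_1(P).\]
The last map sends the $m$ 2-handles to the meridians, so it is an isomorphism.
Hence the first map is onto.
The $G$-cover of $W'$ has fundamental group $P$, and $H_2(P)=0$.
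By Hopf's theorem, $\pi_2(W')\to H_2(W';\Z G)$ is onto.
Since $H_2(Z';\Z G)=\pi_2(Z')$, the map $\pi_2(W')\to\pi_2(Z')$ is onto.

Thus $\Lambda$ is homotopic into $W'$, which misses $\cB$.
By Lemma~\ref{lem:move} we may isotope $\Lambda$, with its framing, off $\cB$.
The balls $\cB$ then survive the surgery on $\Lambda$, and become slice balls for $L$ in $X\times[0,1]$.
\end{proof}

\section{Proofs of main results}\label{sec:main}

We now prove Theorems~\ref{thm:parafree} and~\ref{thm:main}.
We use Proposition~\ref{prop:tree}, whose proof in Section~\ref{sec:delta} is independent of Sections~\ref{sec:alg}--\ref{sec:main}.

\subsection{Groups which are parafree over $G$}

\begin{proof}[Proof of Theorem~\ref{thm:parafree}]
In Steps 1--5 we assume that $G$ is RFRS and residually $p$.
Then $\Pi$ is RFRS by Lemma~\ref{lem:residual}, and $\cd_\Q\Pi\ge n\ge3$.
Apply Proposition~\ref{prop:tree} to $H=\Pi$.
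By Proposition~\ref{prop:stab}, we may regard each $\Pi_v$, $v\in\Theta$, as a subgroup of $G$.
Equivalently, $P$ acts freely on $\Theta$.

For a right $\Q\Pi$-module $\cM$, the sequence $0\to\Delta\to\Q[\Theta]\to\Q\to0$ gives an exact sequence
\begin{equation}\label{eq:les}
\bigoplus_vH_j(\Pi_v;\cM)\to H_j(\Pi;\cM)\to\Tor_{j-1}^{\Q\Pi}(\cM,\Delta)\to\bigoplus_vH_{j-1}(\Pi_v;\cM).
\end{equation}
Here and below, $v$ runs over representatives of the orbits in $\Theta$.

\emph{Step 1: some stabilizer has finite index in $G$.}
Take $\cM=\Q$ and $j=n$.
The Tor term vanishes, since $n-1\ge2$.
So for some stabilizer $R=\Pi_{v_0}$, the map $H_n(R;\Q)\to H_n(G;\Q)$ is nonzero.
A subgroup of infinite index in $G$ is the fundamental group of a noncompact aspherical $n$-manifold, and so has $H_n=0$.
Hence $[G:R]<\infty$.

\emph{Step 2: $H_2(P;\Q)=0$.}
Regard $\mathcal E=D_G$ as a $\Q\Pi$-module through $\Pi\to G$.
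Each $\Pi_v$ has nontrivial image in $G$, so $H_0(\Pi_v;\mathcal E)=0$.
By \eqref{eq:les}, $\mathcal E\otimes\Delta$ is therefore a quotient of the cokernel of $H_1(R;\mathcal E)\to H_1(\Pi;\mathcal E)$.
Since $H_1(P)\cong(\Z G)^m$, the five-term sequence gives an exact sequence
\[\mathcal E^m\to H_1(\Pi;\mathcal E)\to H_1(G;\mathcal E)\to0.\]
By transfer, $H_1(R;\mathcal E)\to H_1(G;\mathcal E)$ is onto.
Hence $\dim(\mathcal E\otimes\Delta)\le m$.

On the other hand, by (D3) the modules $N_0$ and $N_1$ have the same dimensions over $\mathcal E$ as over $D_\Pi$.
Proposition~\ref{prop:tree}(3) and Lemma~\ref{lem:residual} give
\[\dim(\mathcal E\otimes\Delta)-\dim\Tor_1^{\Q\Pi}(\mathcal E,\Delta)=b_1^{(2)}(\Pi)\ge m.\]
So this Tor group is zero, that is, $\mathcal E\otimes N_1\to\mathcal E\otimes N_0$ is injective.
As $N_1$ is projective, $\Q G\otimes N_1$ embeds in $\mathcal E\otimes N_1$.
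It follows that $\Tor_1^{\Q\Pi}(\Q G,\Delta)=0$.

Now take $\cM=\Q G$ and $j=2$ in \eqref{eq:les}.
This module is free over each $\Q\Pi_v$, so
\[H_2(P;\Q)=H_2(\Pi;\Q G)=0.\]

\emph{Step 3: $H_j(P;\Z)=0$ for $j\ge2$.}
Over the group ring of $P\cap U$, the module $\Z[\Theta]$ is free and $\Delta_\Z$ has projective dimension at most one.
Hence $\cd_\Z(P\cap U)\le2$.
The group $P$ is torsion-free, so $\cd_\Z P\le2$ by Serre's theorem \cite[VIII.3.1]{Br}.
Thus $H_j(P)=0$ for $j\ge3$.
Also $H_2(P)$ is a subgroup of a free abelian group, so it vanishes by Step 2.

\emph{Step 4: $R\to G$ is an isomorphism, and $\Theta=\Pi/R$.}
Let $\cM$ be a $\Q G$-module.
By Step 3, $H^i(P;\cM)=0$ for $i\ge2$.
The $G$-module $H^1(P;\cM)=\Hom_\Z((\Z G)^m,\cM)$ is coinduced.
So the Lyndon--Hochschild--Serre spectral sequence shows that $H^j(G;\cM)\to H^j(\Pi;\cM)$ is onto for $j\ge2$.
Since $\operatorname{Ext}^j_{\Q\Pi}(\Delta,\cM)=0$ for $j\ge2$, the restriction map
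\begin{equation}\label{eq:onto}
H^j(G;\cM)\to\prod_vH^j(\Pi_v;\cM)
\end{equation}
is onto for $j\ge2$.

Take $j=n$ and $\cM=\Q G$.
By Poincar\'e duality the source has dimension one, while $H^n(R;\Q G)$ has dimension $[G:R]$.
So $R\to G$ is an isomorphism, and $\Pi\to G$ splits.

Now take $j=2$.
The component of \eqref{eq:onto} at $v_0$ is an isomorphism.
So for $v$ in any other orbit, $H^2(\Pi_v;\cM)=0$ for all $\Q G$-modules $\cM$.
Every $\Q\Pi_v$-module is a direct summand of its induction to $G$, so $\cd_\Q\Pi_v\le1$.
A torsion-free group with this property is free, by Dunwoody's theorem \cite{Du}.
This contradicts the definition of $\Theta$, so there is no other orbit.

\emph{Step 5: $\Pi$ is finitely presented.}
We pass from homological finiteness to a finite presentation by way of a splitting, following an idea of Jaikin-Zapirain and Linton \cite{JLi}.
The $\Q\Pi$-modules $\Delta$ and $\Q[\Pi/R]$ are of type $FP_\infty$, so $\Q$ is as well.
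In particular $U=K\rtimes\langle t\rangle$ is of type $FP_2$ over $\Q$.
By Bieri and Strebel \cite[Theorem A]{BS}, it follows that $U$ is an HNN extension with stable letter $t$, whose base $A$ and associated subgroups are finitely generated subgroups of $K$.

Choose a finitely generated free group $F$ and an epimorphism $R*F\to\Pi$ which is the inclusion on $R$.
The group $A$ acts on the tree of Proposition~\ref{prop:tree} with trivial edge stabilizers.
So it is a free product of free groups and subgroups of conjugates of $R$.
Each factor lifts to $R*F$, and hence so does $A$.
Choose a lift of $t$ as well.

Only finitely many HNN relations need to be imposed on these lifts.
They hold in a quotient $\Pi^*$ of $R*F$ by the normal closure of finitely many elements of $\ker(R*F\to\Pi)$.
The group $\Pi^*$ is finitely presented, because $R\cong G$ is.
So is the preimage $U^*\le\Pi^*$ of $U$, which has finite index.
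We have constructed a section of $U^*\to U$.
Retracts of finitely presented groups are finitely presented, so $U$ and $\Pi$ are finitely presented.

\emph{Step 6: the general case.}
Let $G'\trianglelefteq G$ be a finite-index subgroup which is RFRS and residually $p$, and let $\Pi'$ be its preimage in $\Pi$.
The preimage of $G'$ in $B$ is the free product of $G'$ and a free group of rank $m[G:G']$ whose normal closure is $C$.
So $\Pi'$ is parafree over $G'$, with the same kernel $P$.
By transfer, $H_n(\Pi';\Q)\to H_n(G';\Q)$ is nonzero.
Steps 1--5 therefore apply to $\Pi'$, and they prove (1) and (3) for $\Pi$.

It remains to find a splitting.
Let $\Theta=\Pi'/R$ be as in Step 4, let $h\in\Pi$, and put $R'=hRh^{-1}\le\Pi'$.
Restrict $0\to\Delta\to\Q[\Theta]\to\Q\to0$ to $R'\cong G'$.
The argument of Step 1 shows that a finite-index subgroup of $R'$ fixes some $v\in\Theta$.
By \eqref{eq:fix}, a nontrivial element and its nontrivial powers have the same fixed point, so $R'\le\Pi'_v$.
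Both groups map isomorphically onto $G'$, so they are equal.
Thus $R'$ is conjugate to $R$ in $\Pi'$.

It follows that $\Pi=\Pi'N$, where $N$ is the normalizer of $R$ in $\Pi$.
Since $R$ has a unique fixed point, $N\cap\Pi'=R$.
Hence $N\to G$ is an isomorphism.
\end{proof}

\subsection{Slicing 2-links}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:link}, the group $\Pi=\pi/\gamma_\omega\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:parafree} with $n=4$.
The map $H_1(\Gamma)\to H_1(P)$ is an isomorphism, since $\gamma_\omega\Gamma\le[\Gamma,\Gamma]$.
So $L$ is slice by Proposition~\ref{prop:slice}.

Push a finger from each slice ball along a generic arc until it crosses $X\times\{1\}$.
This gives a concordance from $L$ to an unlink in a 4-ball, and any two such unlinks with $m$ components are isotopic.
\end{proof}

\subsection{Examples}\label{subsec:ex}

\begin{corollary}
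Every 2-link is slice in each of the following closed oriented 4-manifolds:
\begin{enumerate}[label=(\arabic*)]
\item flat manifolds, including the 4-torus;
\item products of two surfaces of positive genus;
\item products $N\times S^1$, where $N$ is a hyperbolic 3-manifold;
\item arithmetic real hyperbolic manifolds;
\item aspherical manifolds whose fundamental group has finite index in a Coxeter group.
\end{enumerate}
\end{corollary}

\begin{proof}
The groups in (1) are virtually $\Z^4$.
Coxeter groups are virtually special \cite{HW}, and hence so are surface groups.
The same holds for closed hyperbolic 3-manifold groups \cite{Ag13}, and direct products of virtually special groups are virtually special.
Arithmetic real hyperbolic lattices in even dimensions are of simplest type, and these are virtually special by \cite{BHW}.
\end{proof}

\section{The $\Q H$-module structure on $\Delta$}\label{sec:delta}

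This section proves Proposition~\ref{prop:tree}.
The method is that of \cite[Sections 2 and 3]{IIKM}.
The truncation map $\tau$, its use to build a tree, and the arguments for projectivity and finite generation all come from that paper, where $H$ is a subgroup of the pronilpotent completion of a free group and $K$ turns out to be free.
Here (D4) takes the place of their finite division lemma, and we must keep track of the nonfree stabilizers.
Write $V=V_H$.

\subsection{A tree}

We use the Almost Stability Theorem \cite[III.8.5]{DD} in the following form.
Let $E$ be a free $K$-set, and let $\phi\colon E\to\Q$ be a function.
Suppose the set of functions which differ from $\phi$ at only finitely many points is $K$-invariant.
Then this set is the vertex set of a $K$-tree with finite edge stabilizers.

\begin{proof}[Proof of Proposition~\ref{prop:tree}(1)]
Choose a basis of $V$, and consider the matrix whose rows are the values of $d$ on a finite generating set.
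Like any matrix over the division closure $D_H$, it has the form $A_0A^{-1}A_1$, where $A_0,A,A_1$ are matrices over $\Q H$ and $A$ is invertible over $D_H$ \cite[Section 7.1]{Coh}.
By the cocycle identity, every $d(h)$ is a left $\Q H$-linear combination of the rows of $A^{-1}A_1$.
Apply (D4) to $A$ to obtain $U=K\rtimes\langle t\rangle$.
Using (D1), identify $V$ with a space $D_U^r$ of row vectors, and regard $A$ and $A_1$ as matrices over $\Q U$.

The division ring $D_U$ embeds in both $D_K((t))$ and $D_K((t^{-1}))$.
So each $w\in V$ has an ascending expansion $\sum w_i^+t^i$ and a descending expansion $\sum w_i^-t^i$, with $w_i^\pm\in D_K^r$.
Call $w$ \emph{integral} if all the $w_i^\pm$ lie in $(\Q K)^r$.
By the choice of $U$, every $d(h)$ is integral.

Choose a nonzero $f\in D_K[t]$, of degree $a$, such that $A^{-1}A_1f$ has entries in $D_K[t^{\pm1}]$.
Then
\[V_0=\{w\in V:wf\in D_K[t^{\pm1}]^r\}\]
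is a left $D_K$-subspace containing $d(H)$.
Define a left $D_K$-linear map
\[\tau\colon V_0\to D_K[t^{\pm1}]^{2r},\qquad\tau(w)=\Bigl(\sum_{i<a}w_i^+t^i,\ \sum_{i\ge0}w_i^-t^i\Bigr).\]
Suppose $\tau(w)=0$.
The ascending expansion shows that all terms of the Laurent polynomial $wf$ have degree at least $a$.
The descending expansion shows that they have degree less than $a$.
So $w=0$, and $\tau$ is injective.

Let $\mathcal V=(\Q U)^{2r}$.
It contains $\tau(w)$ for every integral $w\in V_0$.
So $K$ acts on $\mathcal V$ by $k\cdot y=\tau d(k)+ky$, and the same formula gives $\tau(k\cdot w)=k\cdot\tau(w)$ for $w\in V_0$.
View $\mathcal V$ as the finitely supported functions on the free $K$-set $E=U\times\{1,\dots,2r\}$.
The module $\Q^E$ is coinduced, so there is $\phi\in\Q^E$ with $\tau d(k)=k\phi-\phi$ for all $k\in K$.
The map $y\mapsto y+\phi$ identifies $\mathcal V$ equivariantly with the functions which differ from $\phi$ at finitely many points.
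Hence $\mathcal V$ is the vertex set of a $K$-tree with finite edge stabilizers.
These are trivial, as $K$ is torsion-free.

We next identify the vertex stabilizers.
Suppose $1\ne k\in K$ fixes $y\in\mathcal V$.
Then $y=\tau(v)$, where $v=(1-k)^{-1}d(k)\in V_0$.
Since $\tau$ is injective and equivariant, $K_y=K_v$.
This group is free unless $v\in\Theta$.

Conversely, let $v\in\Theta$.
Torsion-free virtually free groups are free, so $U_v$ is not free.
In particular $U_v$ does not embed in $\Z$, so $K_v\ne1$, and $v\in V_0$ by \eqref{eq:fix}.
We claim that $\tau(v)\in\mathcal V$.
\begin{itemize}
\item Suppose some $u\in U_v$ lies outside $K$. Then $1-u$ is invertible in both Novikov rings. So $v=(1-u)^{-1}d(u)$ is integral, and $\tau(v)\in\mathcal V$.
\item Otherwise $K_v=U_v$ is not free, so it does not act freely on the tree. Some $1\ne k\in K_v$ fixes a vertex, and by the previous paragraph that vertex is $\tau(v)$.
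\end{itemize}
Thus $\tau$ embeds $\Theta$ in $\mathcal V$, and all other vertices have free stabilizers.
If $\Theta$ were empty, then $K$ would be free and $\cd_\Q H\le2$, contrary to hypothesis.
\end{proof}

\subsection{A finite projective resolution}

\begin{proof}[Proof of Proposition~\ref{prop:tree}(2) and (3)]
The kernel of $\Z[\mathcal V]\to\Z$ is isomorphic to the module of 1-chains of the tree, which is free over $\Z K$.
Its quotient by $\Delta_\Z$ is $\Z[\mathcal V\setminus\Theta]$.
This has projective dimension at most one, because the stabilizers are free.
Hence $\Delta_\Z$ is projective over $\Z K$.
Tensoring $0\to\Z[t^{\pm1}]\to\Z[t^{\pm1}]\to\Z\to0$ with $\Delta_\Z$ gives a projective resolution
\[0\to\Z U\otimes_{\Z K}\Delta_\Z\to\Z U\otimes_{\Z K}\Delta_\Z\to\Delta_\Z\to0.\]
This proves (2).
Since $\Delta$ is a direct summand of $\Q H\otimes_{\Q U}\Delta$, it has projective dimension at most one over $\Q H$.

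As $\Delta$ is projective over $\Q K$, the map $H_1(K;\Q[\Theta])\to H_1(K;\Q)$ is injective.
Its target is a finitely generated $\Q[t^{\pm1}]$-module, since $U$ is finitely generated.
Its source is a direct sum of submodules, one for each $U$-orbit in $\Theta$.
Each is nonzero, because $H_1(K_v;\Q)\ne0$ for the nontrivial RFRS group $K_v$.
The ring $\Q[t^{\pm1}]$ is Noetherian, so there are finitely many orbits.
Hence $\Delta$ is finitely generated over $\Q H$.
Choose a resolution $0\to N_1\to N_0\to\Delta\to0$ with $N_0$ finitely generated and free, and $N_1$ projective.

By (D1) and the flatness of Ore localization,
\[\Tor_1^{\Q H}(D_H,\Delta)\cong\Tor_1^{\Q U}(D_U,\Delta)\cong D_U\otimes_{D_K[t^{\pm1}]}\Tor_1^{\Q K}(D_K,\Delta)=0.\]
So $D_H\otimes N_1$ is finite-dimensional.
Write $N_1$ as a summand of a free module.
Finitely many elements of $N_1$ span $D_H\otimes N_1$, and they involve finitely many coordinates.
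Since $\Q H$ embeds in $D_H$, no element of $N_1$ involves any other coordinate.
Thus $N_1$ is a retract of a finitely generated free module.

It remains to show that $\dim(D_H\otimes\Delta)=b_1^{(2)}(H)$.
There is an exact sequence
\[\bigoplus_vH_1(H_v;D_H)\to H_1(H;D_H)\to D_H\otimes\Delta\to\bigoplus_vH_0(H_v;D_H)=0.\]
For $h\in H_v$ we have $d(h)=-(h-1)v$.
So the map $D_H\otimes_{\Q H_v}I_{H_v}\to V$ factors through the multiplication map to $D_H$, whose kernel is $H_1(H_v;D_H)$.
The first map in the sequence is therefore zero, and $D_H\otimes\Delta\cong H_1(H;D_H)$.
\end{proof}

\section{Remaining cases}

We have not settled the Slice Problem for all closed aspherical 4-manifolds.
Propositions~\ref{prop:link} and~\ref{prop:slice} hold for every oriented one, so what is missing is Theorem~\ref{thm:parafree} for other groups $G$.
Our proof needs a finite-index subgroup which is residually $p$, for Section~\ref{sec:alg}, and RFRS, for Section~\ref{sec:delta}.
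It does not apply, for example, to nilmanifolds other than the torus.

We also do not treat manifolds with boundary.
Closedness is used twice: Poincar\'e duality gives the sections in Proposition~\ref{prop:link}, and the fundamental class locates the copy of $G$ in $\Pi$.

\end{document}
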